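\documentclass[oneside,article]{memoir}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\isopage[12]
\setlrmargins{*}{*}{1}
\checkandfixthelayout
\counterwithout{section}{chapter}
\setsecnumdepth{section}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Graph}{\mathsf{Graph}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
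\newcommand{\cT}{\mathcal{T}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbin{\square}}

\title{Realizing spaces and maps by graphs,\\ modulo torsion in high degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a countable space is the nerve of a graph whenever its homotopy groups are rational vector spaces in all sufficiently large degrees, with no condition on the fundamental group or on the low-degree homotopy groups.
The graphs can be chosen so that every map between two such spaces, and every countable family of maps, lifts to the homotopy theory of graphs.
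\end{abstract}

\section*{Introduction}

Discrete homotopy theory \cite{BKLW,BBLL} assigns to a graph $G$ groups $A_j(G)$, defined like homotopy groups but with grids in place of cubes.
They are the homotopy groups of a cubical Kan complex $\N G$, the nerve of $G$ \cite{CK24}.
The \emph{discrete homotopy hypothesis} asserts that the nerve is an equivalence from $\Graph_\infty$, the localization of the category of graphs at the maps inducing isomorphisms on all $A_j$, to the $\infty$-category of spaces.

Kapulkin and Mavinkurve \cite{KM} proposed to approach this problem one Postnikov stage at a time, and settled the case of $1$-types.
Carranza and Kapulkin \cite{CK26} then proved the equivalence for $n$-types, for every $n$.
Wille \cite{Wil} constructed Eilenberg--Mac\,Lane graphs, and graphs with any prescribed sequence of homotopy groups.
For directed graphs the full hypothesis is a theorem \cite{EIXYZ}.
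The results for undirected graphs prescribe either finitely many Postnikov stages or the groups alone, and there is a definite obstacle to doing more.
When a cell is attached to a graph along a cylinder, however long, the nerve acquires cubes of high dimension that run through the whole cylinder.
Their effect on the homotopy type is unknown.

In this paper we control these cubes rationally, in all dimensions at once.
Call a space \emph{eventually rational} if its homotopy groups are $\Q$-vector spaces in all sufficiently large degrees.
This class contains all $n$-types and all rational spaces, and places no restriction on the fundamental group or its action.
Our main result has two parts.
First, every countable connected eventually rational space $X$ is the nerve of a graph $G_X$ (Theorem~\ref{thm:objects}).
Second, every map $X\to X'$ between such spaces is induced by a span of graph maps $G_X\xleftarrow{\sim}P\to G_{X'}$ (Theorem~\ref{thm:maps}).
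More generally, every map from a countable space to $\Map(X,X')$ lifts to $\Map_{\Graph_\infty}(G_X,G_{X'})$ (Theorem~\ref{thm:families}).
It follows that for \emph{every} countable connected space $X$ and every $n\geq 1$ there is a map $X\to\N G$ that is an isomorphism on homotopy groups up to degree $n$ and the rationalization in all higher degrees.
We do not prove that the lifts of a map are unique, and we do not realize torsion in infinitely many degrees, so the hypothesis itself is not settled here.

The proof rests on a comparison of degree with length.
We consider local systems of filtered modules in which crossing an edge costs only a small amount $\eps$ of filtration.
An $m$-cube then costs $\eps m$, while the obstruction to filling it has degree $m-2$, and for large $m$ there is no room for an obstruction.
This gives an excision theorem for linear local systems.
It also applies to their second and third tensor powers, and over $\Q$ that is enough to recover nonlinear information, by a form of Anick's theorem on Hopf algebras up to homotopy \cite{Ani} that we prove for arbitrary fundamental groups.
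The use of long cylinders comes from \cite{BGJW,CK26}.
Bounded morphisms and the Eilenberg swindle are borrowed from controlled topology \cite{PW}, and Lemma~\ref{lem:interpolation} is a relative of the interpolation lemma for persistence modules \cite{CSGO}.

In Section~\ref{sec:cells}, we attach cells to graphs.
In Section~\ref{sec:slow}, we develop the local systems just described, and in Section~\ref{sec:diagonal} we prove the rigidity statements modelled on Anick's.
In Section~\ref{sec:application}, we combine them to prove the excision theorem and the main results.

\section{Cell attachments in graphs}\label{sec:cells}

In this section, we describe the graph obtained by attaching a cell, and compare its nerve with the expected pushout in a range of dimensions.

\subsection{Background on discrete homotopy theory}

A graph is a set with a reflexive symmetric relation.
We write $I_m$ for the path with vertices $0,\dots,m$, and $\bx$ and $\times$ for the box product and the categorical product.
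Cubical sets have both connections, $\otimes$ is their geometric product, and we identify a cubical set with its homotopy type when convenient.
A space is \emph{countable} if it has the homotopy type of a countable CW complex.
A map is \emph{$d$-connected} if it is bijective on $\pi_j$ for $j<d$ and surjective for $j=d$.

The $m$-cubes of $\N_1G$ are the graph maps $I_1^{\square m}\to G$.
The $m$-cubes of $\N G$ are the maps from the infinite $m$-dimensional grid to $G$ that are eventually constant in each direction.
A homotopy $G\bx I_1\to H$ induces a map $\N_1G\otimes\N_1I_1\to\N_1H$.

\begin{theorem}[{\cite{CK24}; see also \cite{EIXYZ}}]\label{thm:background}
The nerve $\N G$ is a Kan complex with homotopy groups $A_j(G)$, and the natural map $\N_1G\to\N G$ is a weak equivalence.
Graphs form a fibration category whose weak equivalences are the maps inducing isomorphisms on all $A_j$, and $\N$ is exact. \qed
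\end{theorem}

In particular, $\Graph_\infty$ has finite limits and $\N$ preserves them \cite[\S7.5]{Cis}.

\subsection{Cylinders and their refinements}

Let $j\geq 0$ and let $M\geq 2$ be even.
Put $D=I_M^{\square(j+1)}$, and let $S\subseteq D$ be the full subgraph on the vertices having a coordinate equal to $0$ or $M$.
Both are based at the origin.
Let $Z_S\subseteq\N_1S$ be the union of the cubical sets $\N_1F$, where $F$ runs over the proper faces of $D$.
Each $\N_1F$ is contractible, so $Z_S\simeq S^j$.
A based graph map $\alpha\colon S\to G$ thus defines a map $S^j\to\N_1G$, which we also call $\alpha$.

We write $\kappa\colon I_{M+2e}\to I_M$ for the map collapsing the first $e$ and the last $e$ edges, and also for its box powers.
We write $J_L\subseteq\N_1I_L$ for the union of the $1$-nerves of the edges of $I_L$.

\begin{definition}\leavevmode
\begin{enumerate}
\item For $L\geq2$, the \emph{cylinder} of length $L$ on $\alpha$ and its \emph{expected nerve} are
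\[
G'=G\cup_{S\times 0}(S\times I_L)\cup_{S\times L}D,
\qquad
Z'=\N_1G\cup_{Z_S\times0}(Z_S\times J_L)\cup_{Z_S\times L}\N_1D .
\]
There is an evident map $Z'\to\N_1G'$, and $Z'\simeq\N_1G\cup_\alpha e^{j+1}$.
\item A \emph{$d$-refinement} of $G'$ is a cylinder $G''$ of some length $L'$ on $\alpha\kappa$, where $e\geq d$, together with a nondecreasing surjection $I_{L'}\to I_L$ all of whose fibres have more than $d$ elements.
\end{enumerate}
\end{definition}

A refinement comes with a graph map $\pi\colon G''\to G'$ under $G$ and a weak equivalence $Z''\to Z'$ of expected nerves.
``Sufficiently fine'' means that $d$ is sufficiently large.

\begin{lemma}\label{lem:cells}\leavevmode
\begin{enumerate}
\item Every based map $S^j\to\N_1G$ is homotopic to one defined by a graph map $\alpha$.
If $u\colon G\to H$ is a graph map, then every nullhomotopy of $u\alpha$ in $\N_1H$ is induced, up to homotopy, by an extension of $u$ to a cylinder on some $\alpha\kappa$.
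\item For a $d$-refinement, the restriction of $\N_1\pi$ to $\N_1G\cup\sk_d\N_1G''$ factors through a map to $Z'$.
This map is compatible with $Z''\to Z'$ on $\N_1G\cup\sk_dZ''$.
\item For a $d$-refinement, the map $Z''\to\N_1G''$ is $d$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\N G$ is Kan, the map is represented by a map $\partial\square^{j+1}\to\N G$, that is, by a graph map $\alpha\colon S\to G$ for large $M$.
The two agree because $\partial\square^{j+1}\to\bigcup_F\N F\leftarrow Z_S$ are weak equivalences.
Likewise, a nullhomotopy is represented by a cube of $\N H$, that is, by an extension of some $u\alpha\kappa$ to the solid grid.
On the rest of the cylinder, use the projection followed by $u\alpha\kappa$.

(2) Any two vertices of a cube of dimension at most $d$ are at distance at most $d$.
If such a cube meets $G$, or the grid at the other end, then $\pi$ sends it into $G$, or into $D$.
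Otherwise it lies in the product part of $G''$.
One of its vertices has an extreme grid coordinate, so $\kappa$ sends the whole cube into a facet of $D$, and its heights are sent into one edge of $I_L$.
Thus it defines a cube of $Z_S\times J_L$.
These assignments commute with the cubical operators.

(3) Write $S''\subseteq D''$ for the sphere and the grid in $G''$.
Every cube of dimension at most $d$ misses $G$ or misses $D''$.
The complements of $D''$, of $G$, and of both are homotopy equivalent to $G$, $D''$ and $S''$, respectively.
So the map from the homotopy pushout of $\N_1G\leftarrow\N_1S''\to\N_1D''$ to $\N_1G''$ is $d$-connected, and it remains to see that $Z_{S''}\to\N_1S''$ is.
Cover $S''$ by the subgraphs of vertices within distance $d$ of a given facet.
Every cube of dimension at most $d$ lies in one of them.
Each intersection of them is empty, if it involves opposite facets, and otherwise deformation retracts onto the corresponding face.
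\end{proof}

\section{Slow local systems}\label{sec:slow}

In this section, we introduce a class of filtered local systems and prove that they extend uniquely over cubes of high dimension.
We then show that they can be glued along long cylinders.
All tensor products and mapping spaces are derived.

\subsection{Background on filtered modules}

\begin{notation}
Let $\Fil$ be the $\infty$-category of functors from $(\R,\leq)$ to the derived $\infty$-category of $\Q$, with the Day tensor product.
For $M\in\Fil$ we put $M(s)_u=M_{u+s}$, and write $t^s\colon M\to M(s)$ for the natural map when $s\geq0$.
The \emph{realization} of $M$ is $|M|=\colim_uM_u$.

A \emph{dga} is a nonnegatively graded chain algebra over $\Q$.
We write $\hat A$ for the filtered algebra in which $\hat A_u$ is the subcomplex of $A$ spanned by the elements of degree at most $u$.
Then $|\hat A|=A$ and $\widehat{A\otimes B}=\hat A\otimes\hat B$.
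Modules are right modules.
\end{notation}

\begin{definition}
The \emph{narrow} $\hat A$-modules form the smallest stable full subcategory of $\hat A$-modules that contains, for every $s\in\R$, the finite and countable sums of copies of $\hat A(s)$.
\end{definition}

Narrow modules are closed under shifts, countable sums of copies of one module, base change along maps of dgas, and external tensor products.

\begin{lemma}\label{lem:truncated}
For narrow $M$ and $M'$ there is a $k$ such that $\pi_i\Map(M,M'(s))=0$ for all $s\in\R$ and all $i>s+k$.
\end{lemma}

\begin{proof}
The corresponding statement for mapping spectra is stable under cones and suspensions in each variable.
It holds for sums of copies of shifts of $\hat A$ because $H_i(\hat A_u)=0$ for $i>u$.
\end{proof}

\subsection{Extension over large cubes}

For $x\in[1]^m$, let $\|x\|$ be the sum of its coordinates.
If $u\colon[1]^m\to[1]^n$ is a cubical operator, then $\|x\|-\|ux\|$ is a nondecreasing function of $x$.

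\begin{definition}
Let $\eps\geq0$.
Let $\cL_\eps(\square^m;A)$ be the $\infty$-category of functors $P$ from $[1]^m$ to narrow $\hat A$-modules such that $|P|$ sends every arrow to an equivalence.
A cubical operator $u$ acts by
\[
(u^*P)(x)=P(ux)\bigl(\eps\|x\|-\eps\|ux\|\bigr).
\]
The $\infty$-category of \emph{$\eps$-slow local systems} on a cubical set $Z$ is
\[
\cL_\eps(Z;A)=\lim_{\square^m\to Z}\cL_\eps(\square^m;A).
\]
\end{definition}

Thus $P$ assigns a narrow module $P_z$ to each vertex $z$, and a map $P_z\to P_{z'}(\eps)$ to each edge, which is $t^\eps$ if the edge is degenerate.
To an $m$-cube it assigns a coherent cube whose long diagonal has the form $P_z\to P_{z'}(\eps m)$.
The $\infty$-category $\cL_\eps(Z;A)$ is stable, and $\cL_\eps(-;A)$ takes pushouts along monomorphisms to pullbacks.
The realization $|P|$ is an ordinary local system of $A$-modules on $Z$.
Pointwise tensor product gives functors
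\[
\cL_\eps(Z;A)\times\cL_{\eps'}(Z;B)\longrightarrow\cL_{\eps+\eps'}(Z;A\otimes B).
\]

If $h$ is a real function on the vertices of $Z$ that varies by at most $\delta$ along each edge, then $x\mapsto\Q(h(x)+\delta\|x\|)$ defines an object $\Q(h)$ of $\cL_\delta(Z;\Q)$.
We put $P(h)=P\otimes\Q(h)\in\cL_{\eps+\delta}(Z;A)$.
For $h\leq h'$ there is a natural map $P(h)\to P(h')$.
Taking $h=0$, we regard $\eps$-slow systems as $\eps'$-slow for any $\eps'\geq\eps$.

\begin{lemma}\label{lem:extension}
Let $\eps<1$, and let $\cF$ be a finite set of narrow $\hat A$-modules.
There is a $d$ with the following property.
If $W\subseteq Z$ contains $\sk_dZ$, then restriction $\cL_\eps(Z;A)\to\cL_\eps(W;A)$ is an equivalence between the full subcategories of systems whose values at the vertices lie in $\cF$.
\end{lemma}

\begin{proof}
By skeletal induction, it suffices to treat $\partial\square^m\subseteq\square^m$ for $m>d$.
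Let $K$ be the nerve of the poset obtained from $[1]^m$ by removing its least element $0$ and its greatest element $1$, so that $K\simeq S^{m-2}$.
The nerve of $[1]^m$ is $\Delta^0*K*\Delta^0$, and the union of its proper faces is $(\Delta^0*K)\cup_K(K*\Delta^0)$.
A diagram $P$ on this union gives, by composition, a map from $K$ to $E=\Map(P(0),P(1))$.
The space of extensions of $P$ to the cube is the fibre of the diagonal $E\to E^K$ over that map.

Now $E=\Map(M,M'(\eps m))$ with $M,M'\in\cF$.
By Lemma~\ref{lem:truncated}, it is $(\eps m+k)$-truncated, with $k$ depending only on $\cF$.
When $\eps m+k\leq m-3$, the diagonal is an equivalence, so restriction is an equivalence on spaces of objects.
The same argument applies to arrows, since mapping spaces between arrows are pullbacks of spaces that are truncated in the same range.
\end{proof}

\subsection{Bounded equivalences}

\begin{definition}
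Let $\cB_\eps(Z;A)$ be the localization of $\cL_\eps(Z;A)$ at the maps $t^s$.
It has the same objects, and mapping spaces $\colim_s\Map(P,Q(s))$.
Its equivalences are called \emph{bounded equivalences}.
\end{definition}

A map in $\cL_\eps(Z;A)$ is a bounded equivalence exactly when some $t^b$ is null on its cone.
Tensor products and realization descend to $\cB_\eps$.
Since filtered colimits commute with finite limits, $\cB_\eps$ of a finite union embeds fully faithfully in the limit of the $\cB_\eps$ of the pieces and their intersections.
The same holds for pushouts along monomorphisms.

\begin{lemma}\label{lem:homotopy}
The two ends of a map $Z\otimes\N_1I_1\to W$ induce equivalent functors $\cB_\eps(W;A)\to\cB_\eps(Z;A)$.
Hence the projections $Z\times J_L\to Z$, and $\N_1F\to\square^0$ for a grid $F$, induce equivalences on $\cB_\eps$.
\end{lemma}

\begin{proof}
Call the ends $f_0$ and $f_1$.
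The edges $0\to1$ and $1\to0$ of $\N_1I_1$ give natural maps $f_0^*P\to f_1^*P(\eps)$ and $f_1^*P\to f_0^*P(\eps)$.
The squares of $\N_1I_1$ in which three vertices agree show that both composites are $t^{2\eps}$.
The stated projections are homotopy equivalences for homotopies of this kind, as one sees by collapsing one edge at a time.
\end{proof}

The next lemma trades a single large loss of filtration for many small ones.

\begin{lemma}\label{lem:interpolation}
Let $\eta\colon Q\to P$ be a map in $\cL_\eps(Z;A)$ that is a bounded equivalence, and let $\delta>0$.
For some $L$, there are an object $E\in\cL_{\eps+\delta}(Z\times J_L;A)$ and a bounded equivalence from the pullback of $Q$ to $E$ which restricts to $\eta$ on $Z\times0$ and to $\id_Q$ on $Z\times L$.
\end{lemma}

\begin{proof}
Let $K=\cone\eta$, so that $P=\cone(\Sigma^{-1}K\to Q)$, and choose $b$ such that $t^b$ is null on $K$.
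Let $W$ be the sum of countably many copies of $K(-b)$.
Choose $\ell\geq b/\delta$, and let $h(a)=ab/\ell$ on the vertices of $J_\ell$.
On $Z\times J_\ell$, consider the two objects under $Q$
\begin{align*}
E_1&=\cone\bigl(\Sigma^{-1}K(-h)\to Q\bigr)\oplus\cone\bigl(W(-h)\to W\bigr),\\
E_2&=Q\oplus\cone\bigl(W(-h)\to W\bigr).
\end{align*}
At $a=0$ they are $P$ and $Q$.
At $a=\ell$ the maps being coned off factor through $t^b$ and are null.
There the two objects are
\[
Q\oplus K(-b)\oplus W\oplus\Sigma W(-b)\qquad\text{and}\qquad Q\oplus W\oplus\Sigma W(-b),
\]
which are equivalent under $Q$ because $K(-b)\oplus W\simeq W$.
Glue $E_1$ to the reverse of $E_2$ along this equivalence.
On each half, $t^{2b}$ is null on the cone of the map from $Q$, so that map is a bounded equivalence.
\end{proof}

\subsection{Change of algebras}

The filtration $\hat A$ depends on the dga $A$, and not only on its homotopy type.
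We now check that homotopies between maps of dgas nevertheless act on the categories $\cB_\eps$.

A map $f\colon A\to B$ defines a filtered bimodule $\hat B_f$, and base change is tensoring with it.
A bounded equivalence of bimodules gives a natural equivalence between the resulting functors on $\cB_\eps$.
Start from the Morita category of the algebras $\hat A$ (see \cite{Hau}), with the bimodules that are narrow as right modules, and invert the maps $t^s$ of bimodules.
Point each object by its free module of rank one, and keep only the morphisms equivalent to some $\hat B_f$.
This gives a symmetric monoidal $\infty$-category $\cA$ whose objects are dgas.
In it, a path from $f$ to $g$ is a bounded equivalence $\hat B_f\simeq\hat B_g$ together with a homotopy to the identity on the underlying right modules.
By construction, $\cB_\eps(Z;-)$ is functorial on $\cA$, compatibly with tensor products.
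Realization maps $\cA$ to the $\infty$-category $\Alg$ of connective $\Q$-algebras.

Call a dga \emph{semi-free} if its underlying graded algebra is a tensor algebra.

\begin{lemma}\label{lem:semifree}
If $A$ is semi-free, then $\Map_{\cA}(A,B)\to\Map_{\Alg}(A,B)$ is an equivalence for every $B$.
\end{lemma}

\begin{proof}
The target is the space of $A$--$B$-bimodules trivialized as right modules \cite[\S4.8.5]{Lur}, and each of its points is represented by a map of dgas.
So it suffices to show that
\[
\colim_s\Map(\hat B_f,\hat B_g(s))\longrightarrow\Map(B_f,B_g)
\]
is an equivalence.
Let $V$ be the graded space of generators of $A$.
The sequence $0\to A\otimes V\otimes B\to A\otimes B\to B_f\to0$ is exact in each degree, so it gives a free resolution of $\hat B_f$.
An element of degree $i$ in the unfiltered mapping complex is a pair consisting of $b\in B_i$ and a linear map $V\to B$ of degree $i+1$.
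Every such pair lies in the mapping complex to $\hat B_g(s)$ once $s\geq i+1$.
\end{proof}

\section{Algebras with a diagonal}\label{sec:diagonal}

In this section, we show that a small part of the coalgebra structure on loop space chains suffices to recognize cell attachments and maps.
For simply connected spaces this is due to Anick \cite{Ani}, and we follow his idea of using a partial inverse to the diagonal.
No filtrations appear here.

\subsection{Background on loop space chains}

For a connected based space $Y$, put $C(Y)=C_*(\Omega Y;\Q)\in\Alg$.
Let $Y\to Y_\Q$ be the fibrewise rationalization over $B\pi_1Y$ \cite{BK}.
It induces an equivalence on $C$.
For $A\in\Alg$, let $T(A)=B\mathrm{GL}_1(A)$ be the space of free $A$-modules of rank one.
Then $\pi_{j+1}T(A)=H_j(A)$ for $j\geq1$, and $\Map_*(Y,T(A))\simeq\Map_\Alg(C(Y),A)$.
There are products $T(A)\times T(B)\to T(A\otimes B)$.

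\begin{definition}\leavevmode
\begin{enumerate}
\item A \emph{$\Delta$-algebra} is an algebra $A\in\Alg$ with a map $\Delta\colon A\to A\otimes A$.
A morphism is a map of algebras with a homotopy making it commute with $\Delta$.
\item A \emph{homotopy bialgebra} is a $\Delta$-algebra with homotopies $a\colon(\Delta\otimes1)\Delta\simeq(1\otimes\Delta)\Delta$ and $c\colon\tau\Delta\simeq\Delta$, where $\tau$ is the symmetry.
A morphism is a morphism of $\Delta$-algebras with two further homotopies making it compatible with $a$ and $c$.
No counit and no higher coherence is required.
\item For a based space $Z$ and a homotopy bialgebra $A$, a \emph{grouplike point} consists of $x\in\Map_*(Z,T(A))$, a path $H\colon\Delta x\simeq x\otimes x$, and nullhomotopies of two loops.
The first, in $\Map_*(Z,T(A^{\otimes3}))$, is formed by $a$ and the two paths to $x\otimes x\otimes x$ built from $H$.
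The second, in $\Map_*(Z,T(A^{\otimes2}))$, is formed by $c$, $H$ and $\tau H$.
We write $\Gr(Z;A)$ for the space of grouplike points.
\end{enumerate}
\end{definition}

Colimits of $\Delta$-algebras and of homotopy bialgebras are computed on underlying algebras.
Each $C(Y)$ is a homotopy bialgebra, and $C$ preserves pushouts of connected spaces.
The functor $\Gr(-;A)$ takes pushouts to pullbacks.
For connected $Z$, it is the space of maps of homotopy bialgebras $C(Z)\to A$.

We use the following form of the theorems of Quillen and Milnor--Moore.

\begin{theorem}[\cite{Qui,MM}]\label{thm:quillen}
For a based simply connected space $Y$ there are a dg Lie algebra $\mathfrak l(Y)$ and an equivalence $C_*(\Omega Y;\Q)\simeq\Sym\mathfrak l(Y)$, natural in $Y$ and compatible with the units and coproducts.
The Hurewicz map identifies $\pi_{j+1}(Y)\otimes\Q$ with the primitive elements of $H_j(\Omega Y;\Q)$. \qed
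\end{theorem}

Here $\Sym\mathfrak l(Y)$ is the enveloping algebra, viewed as a coalgebra by the Poincar\'e--Birkhoff--Witt theorem.

For a connected space $Y$, let $U$ be the local system $y\mapsto C_*(\Omega_yY;\Q)$, with its unit $1$ and coproduct $\Delta$.
Define $\partial^1\colon U\to U^{\otimes2}$ and $\partial^2\colon U^{\otimes2}\to U^{\otimes3}$ by
\[
\partial^1z=\Delta z-z\otimes1-1\otimes z,\qquad
\partial^2z=(\Delta\otimes\id)z+z\otimes1-(\id\otimes\Delta)z-1\otimes z .
\]

\begin{lemma}\label{lem:splitting}
There are maps of local systems $r\colon U^{\otimes2}\to U$, $\lambda\colon U^{\otimes3}\to U^{\otimes2}$ and $\mu\colon U^{\otimes2}\to U^{\otimes2}$ with
\[
\id_{U^{\otimes2}}\simeq\partial^1r+\lambda\partial^2+\mu(\id-\tau).
\]
For $j\geq1$, the kernel of $\partial^1$ on $H_j(\Omega Y;\Q)$ is $\pi_{j+1}(Y)\otimes\Q$, and it contains $z-r\partial^1z$ for every $z$.
\end{lemma}

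\begin{proof}
As a coalgebra, $U=U^0\oplus U'$, where $U^0$ comes from the identity components.
The maps $\partial^1$, $\partial^2$ and $\tau$ respect the splitting of $U^{\otimes k}$ into $(U^0)^{\otimes k}$ and the sum of the remaining terms, so we treat the two parts separately.

Theorem~\ref{thm:quillen}, applied to the universal cover based at $y$, gives $U^0\simeq\Sym\mathfrak l$ for a local system $\mathfrak l$.
For a vector space $V$, the second cobar cohomology of $\Sym V$ is $\Lambda^2V$, detected by antisymmetrization.
So every symmetric $2$-cocycle is a coboundary, that is, $\operatorname{im}\partial^1=\ker(\partial^2,\id-\tau)$.
In each weight this is an exact sequence of Schur functors.
By Maschke's theorem it is split by natural operators, which can be applied to $\mathfrak l$.

For the remaining terms, let $p$ and $p'$ be the projections onto $U^0$ and $U'$, and let $\epsilon\colon U\to\Q$ be $p$ followed by the counit.
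If $z$ lies in the remaining terms of $U^{\otimes2}$ and $w=(\id\otimes\epsilon)z$, then
\[
(\id\otimes\id\otimes\epsilon)\partial^2z=\Delta w+z-(p'\otimes p)z-1\otimes w,\qquad
(p'\otimes\epsilon\otimes p)\partial^2z=w\otimes1-(p'\otimes p)z .
\]
The difference is $z+\partial^1w$.
So we take $r=-\id\otimes\epsilon$, $\lambda=\id\otimes\id\otimes\epsilon-p'\otimes\epsilon\otimes p$ and $\mu=0$.

Finally, $\partial^1$ is injective on the homology of $U'$, so its kernel is given by Theorem~\ref{thm:quillen}.
Precomposing the identity with $\partial^1$ gives $\partial^1\simeq\partial^1r\partial^1$.
\end{proof}

\subsection{Rigidity}

Let $T_k=T(C(Y)^{\otimes k})$, and let $\eta_k\colon Y\to T_k$ correspond to the iterated diagonal.
The loop space of $T_k$ at $\eta_k(y)$ is the space of units in $U_y^{\otimes k}$.
Let $q\colon W\to Y$ be a based map with $W$ connected, and let $W_0\to W$ be a based map.
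A loop of maps $W\to T_k$ at $\eta_kq$, relative to $W_0$, is a section of units that equals $1$ on $W_0$.
Subtracting $1$ gives a bijection
\begin{equation}\label{eq:loops}
\pi_1\bigl(\Map_{W_0}(W,T_k),\eta_kq\bigr)\cong H^0(W,W_0;q^*U^{\otimes k}),
\end{equation}
natural in $(W,W_0)$.
For $(S^j,*)$ with $j\geq1$, it is an isomorphism of groups with $H_j(C(Y)^{\otimes k})$.
We use \eqref{eq:loops} to apply $r$, $\lambda$ and $\mu$ to loops.

\begin{proposition}\label{prop:rigid-cells}
Let $X\to Y$ be a map of connected based spaces with $Y\simeq Y_\Q$.
Let $C(X)\to A$ be a map of homotopy bialgebras, and let $A\simeq C(Y)$ be an equivalence of $\Delta$-algebras under $C(X)$.
Let $\psi\in\Gr(S^j;A)$ with $j\geq2$, and form the pushout $A'=A\sqcup_{C(S^j)}\Q$.

Then the class of $\psi$ in $H_{j-1}(A)$ is the Hurewicz image of a unique $\beta\in\pi_j(Y)$.
Moreover, there is an equivalence $A'\simeq C(Y\cup_\beta e^{j+1})$ of $\Delta$-algebras under $C(X)$ whose underlying map of algebras extends the given equivalence.
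\end{proposition}

\begin{proof}
Identify $A$ with $C(Y)$ as a $\Delta$-algebra.
The homotopies $a$ and $c$ of $A$ differ from those of $C(Y)$ by loops of maps $Y\to T_3$ and $Y\to T_2$.
These loops are trivial on $X$, because $C(X)\to A$ is a map of homotopy bialgebras.
By \eqref{eq:loops}, they come from classes
\[
F_a\in H^0(Y,X;U^{\otimes3}),\qquad F_c\in H^0(Y,X;U^{\otimes2}).
\]

The path $H$ of $\psi$ shows that the class of $\psi$ is primitive, which gives $\beta$.
Choose a homotopy between $\psi$ and $\eta_1\beta$ as maps $S^j\to T_1$.
Under it, $H$ differs from the standard path by a class $z\in H_j(A^{\otimes2})$.
The two loops in the definition of a grouplike point are null both for $\psi$ and for the standard structure on $\eta_1\beta$.
Changing $H$ by $z$ changes these loops by $\partial^2z$ and $z-\tau z$, while changing $a$ and $c$ changes them by $\beta^*F_a$ and $\beta^*F_c$.
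Thus, after inverting $F_a$ or $F_c$ if necessary,
\[
\partial^2z=\beta^*F_a,\qquad z-\tau z=\beta^*F_c .
\]
By Lemma~\ref{lem:splitting}, $z=\partial^1(rz)+\beta^*w$, where $w=\lambda F_a+\mu F_c\in H^0(Y,X;U^{\otimes2})$.

Changing the homotopy $\psi\simeq\eta_1\beta$ by a class $y\in H_j(A)$ changes $z$ by $\pm\partial^1y$.
The equivalence $A\simeq C(Y)$ includes a homotopy between the diagonals, and changing this homotopy by the loop $w$, relative to $X$, changes $z$ by $\pm\beta^*w$.
So we can arrange $z=0$ without altering the underlying equivalence of algebras.
Then $\psi$ and $C(\beta)$ agree as maps of $\Delta$-algebras.
Since $C(S^j)$ is connected, the space of its maps to $\Q$ is contractible, and the two pushouts agree.
\end{proof}

\begin{proposition}\label{prop:rigid-maps}
Let $W$ and $Y\simeq Y_\Q$ be connected based spaces, and let $W'=W\cup_\beta e^{j+1}$ with $j\geq2$.
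Let $\theta\colon C(W')\to C(Y)$ be a map of algebras that commutes with $\Delta$ up to homotopy, and whose restriction to $C(W)$ is homotopic to $C(q)$ for some $q\colon W\to Y$.
Then $\theta$ is homotopic to $C(q')$ for some extension $q'$ of $q$.
\end{proposition}

\begin{proof}
View $\theta$ as a map $W'\to T_1$, and choose a homotopy $h$ from $\theta|_W$ to $\eta_1q$.
The Hurewicz image of $q\beta$ vanishes, so $q$ has an extension $q'$.
The obstruction to extending $h$ to a homotopy from $\theta$ to $\eta_1q'$ is a class $z\in H_j(C(Y))$.

Choose a homotopy $\Delta\theta\simeq\theta\otimes\theta$.
Then $\Delta h$ and $h\otimes h$ become two homotopies over $W$ between the same two maps $W'\to T_2$.
Their obstructions are $\Delta z$ and $z\otimes1+1\otimes z$, and they differ by a loop $K\in H^0(W,*;q^*U^{\otimes2})$.
Hence $\partial^1z=\pm\beta^*K$.
Changing $h$ by the loop $\pm rK$ replaces $z$ by $z-r\partial^1z$, which lies in $\pi_{j+1}(Y)$ by Lemma~\ref{lem:splitting}.
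Changing $q'$ on the cell removes it.
\end{proof}

\section{Application to discrete homotopy theory}\label{sec:application}

In this section, we prove an excision theorem for slow grouplike points, and use it to realize first spaces and then maps.

\subsection{Excision}

Let $Z$ be a based cubical set.
Let $\cT_\eps(Z;A)$ be the space of objects of $\cB_\eps(Z;A)$ whose value at every vertex is boundedly equivalent to $\hat A$, with a chosen such equivalence at the base point.
This is a functor of $A\in\cA$.
It has products $\cT_\eps(Z;A)\times\cT_{\eps'}(Z;B)\to\cT_{\eps+\eps'}(Z;A\otimes B)$, and realization maps it to $\Map_*(Z,T(A))$, compatibly with products.

We represent homotopy bialgebras by semi-free dgas.
Their structure, and morphisms between them, involve only maps out of semi-free dgas.
By Lemma~\ref{lem:semifree}, both lift uniquely to $\cA$.

\begin{definition}
For a homotopy bialgebra $A$, the space $\cS_\eps(Z;A)$ of \emph{slow structures} is defined in the same way as $\Gr(Z;A)$, with $\cT_{k\eps}(Z;A^{\otimes k})$ in place of $\Map_*(Z,T(A^{\otimes k}))$ for $k=1,2,3$.
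\end{definition}

This is functorial in $Z$ and $A$, and realization gives a map $\cS_\eps(Z;A)\to\Gr(Z;A)$, written $x\mapsto|x|$.
For a based graph $G$ and a based map $\alpha\colon S\to G$, put
\[
\cS^\alpha_\eps(A)=\cS_\eps(\N_1G;A)\times_{\Gr(\N_1G;A)}\Gr(\N_1G\cup_\alpha e^{j+1};A).
\]
A point of this space is a slow structure on $G$ with an extension of its realization over the cell.
For any cylinder $G'$ on $\alpha$, and any refinement of it, restriction gives a map $\cS_\eps(\N_1G';A)\to\cS^\alpha_\eps(A)$.

\begin{theorem}\label{thm:excision}
Let $G$ be finite, let $G'$ be a cylinder on $\alpha$, and let $\eps<\eps'<1/3$.
\begin{enumerate}
\item The image in $\cS^\alpha_{\eps'}(A)$ of any point of $\cS^\alpha_\eps(A)$ lifts to $\cS_{\eps'}(\N_1G'';A)$, for every sufficiently fine refinement $G''$ of $G'$.
\item Given two points of $\cS_{\eps'}(\N_1G';A)$, any path between their images in $\cS^\alpha_{\eps'}(A)$ lifts to a path between their pullbacks to $G''$, for every sufficiently fine refinement $G''$.
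\end{enumerate}
\end{theorem}

We prove this in two steps, first replacing the nerve of the cylinder by its expected nerve.

\begin{lemma}\label{lem:expected}
For the expected nerve $Z'$ of a cylinder, $\cS_\eps(Z';A)\to\cS_\eps^\alpha(A)$ is an inclusion of components.
If $\eps<\eps'$, the image in $\cS^\alpha_{\eps'}(A)$ of any point of $\cS^\alpha_\eps(A)$ lifts to $\cS_{\eps'}(Z';A)$, provided that the cylinder is long enough.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:homotopy}, applied to the faces of $D$, the category $\cB_\eps(Z_S;A)$ embeds fully faithfully in $\Fun(S^j,\cB_\eps(\square^0;A))$.
The bounded endomorphisms of $\hat A$ form the algebra $\colim_s\hat A_s=A$.
So $\cT_\eps(Z_S;A)\to\Map_*(S^j,T(A))$ is an inclusion of components.
The same holds for the tensor powers of $A$, and hence for $\cS_\eps(Z_S;A)\to\Gr(S^j;A)$.
Both $\cS_\eps(\N_1D;A)$ and $\Gr(\N_1D;A)$ are contractible.
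Therefore
\[
\cS^\alpha_\eps(A)\simeq\cS_\eps(\N_1G;A)\times_{\cS_\eps(Z_S;A)}\cS_\eps(\N_1D;A).
\]
By Lemma~\ref{lem:homotopy} for $Z_S\times J_L$, the functor
\begin{equation}\label{eq:glue}
\cB_\eps(Z';A)\longrightarrow\cB_\eps(\N_1G;A)\times_{\cB_\eps(Z_S;A)}\cB_\eps(\N_1D;A)
\end{equation}
is fully faithful, for all $\eps$ and $A$.
This gives the first claim.

A point of $\cS^\alpha_\eps(A)$ has an underlying slow system $P$ on $\N_1G$, with a bounded equivalence between $\alpha^*P$ and the constant system $\hat A$.
Represent it by a map $\hat A(-s)\to\alpha^*P$, and apply Lemma~\ref{lem:interpolation} with $\delta=\eps'-\eps$.
Gluing the resulting system on $Z_S\times J_L$ to $P$, and to the constant system $\hat A(-s)$ on $\N_1D$, lifts the underlying object through \eqref{eq:glue}.
The rest of a slow structure consists of equivalences and homotopies, which lift by full faithfulness.
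Longer cylinders are handled by pulling back.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excision}]
By Lemma~\ref{lem:expected}, after lengthening the cylinder in case (1), the given point or path lifts to $\cS_{\eps'}(Z';A)$.
It is described by finitely many objects of the categories $\cB_{k\eps'}(Z';A^{\otimes k})$, $k\leq3$, and finitely many morphisms and homotopies between them, including inverses to the equivalences.
After shifting the objects, all these data are defined in the categories $\cL_{k\eps'}(Z';A^{\otimes k})$.
Since $Z'$ has finitely many vertices, the objects take only finitely many values.
Since $3\eps'<1$, Lemma~\ref{lem:extension} provides a single $d$ that works for these values and for $k=1,2,3$.

Let $G''$ be a $d$-refinement.
By Lemma~\ref{lem:cells}(2), we can pull the data back to $\N_1G\cup\sk_d\N_1G''$.
The values at the vertices are among the previous ones.
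So the data extend uniquely to $\N_1G''$, since base change, shifts and tensor products commute with restriction.
In case (2), uniqueness shows that the endpoints are the pullbacks of the given points.
The restriction of the extended data to $Z''$ agrees with the pullback along $Z''\to Z'$ on $\N_1G\cup\sk_dZ''$.
By uniqueness again, it agrees on all of $Z''$.
Hence we have lifted the given point or path.
\end{proof}

\subsection{Realizing spaces}

We will prove the following theorem.

\begin{theorem}\label{thm:objects}
Let $X$ be a countable connected space such that $\pi_j(X)$ is a $\Q$-vector space for all $j>n$, for some $n\geq1$.
Then there are a countable graph $G_X$ and an equivalence $\sigma\colon X\to\N G_X$.
\end{theorem}

Give $X$ a countable CW structure with one vertex.
If $A$ is a homotopy bialgebra under $C(X)$, then $\Gr(X_0;A)$ has a canonical point for every subcomplex $X_0$.
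Given $\sigma\colon X_0\to Z$, a \emph{marking} of a slow structure $x$ on $Z$ is a path from $\sigma^*|x|$ to this point.

\begin{definition}
A \emph{stage} for $X$ consists of:
\begin{enumerate}
\item a finite subcomplex $X_0\subseteq X$, a finite based graph $G$, and an $(n+1)$-connected based map $\sigma\colon X_0\to\N_1G$;
\item a homotopy bialgebra $A$ under $C(X)$, and a marked slow structure $x\in\cS_\eps(\N_1G;A)$ with $\eps<1/3$;
\item a connected space $Y\simeq Y_\Q$ under $X$, and an equivalence $A\simeq C(Y)$ of $\Delta$-algebras under $C(X)$.
\end{enumerate}
\end{definition}

The \emph{initial stage} has $X_0$ and $G$ a point, $A=C(X)$ and $Y=X_\Q$.
For any stage and $j\geq2$, applying Proposition~\ref{prop:rigid-cells} to $\alpha^*|x|$ defines a homomorphism
\[
\rho\colon\pi_j(\N_1G)\longrightarrow\pi_j(Y),\qquad\alpha\longmapsto\beta .
\]
By the marking, $\rho\sigma_*$ is induced by $X_0\to Y$.

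There are two ways to pass from a stage to a larger one.
In both, $\eps$ increases by an arbitrarily small amount, and the cylinder may be replaced by any sufficiently fine refinement.

\medskip
\noindent\emph{Move I: adding a cell of $X$.}
Let $X_1=X_0\cup_\xi e^{j+1}$ be a subcomplex of $X$, and represent $\sigma\xi$ by a graph map $\alpha$.
Since $\Gr(-;A)$ takes pushouts to pullbacks,
\begin{equation}\label{eq:marked}
\cS^\alpha_\eps(A)\times_{\Gr(X_1;A)}*\;\simeq\;\cS_\eps(\N_1G;A)\times_{\Gr(X_0;A)}* .
\end{equation}
So Theorem~\ref{thm:excision}(1) extends $x$ to a slow structure on a cylinder $G'$, marked with respect to the map $X_1\to\N_1G\cup_\alpha e^{j+1}\to\N_1G'$.
This map is $(n+1)$-connected by Lemma~\ref{lem:cells}(3).
Neither $A$ nor $Y$ changes.

\medskip
\noindent\emph{Move II: killing a class.}
Let $\alpha\in\pi_j(\N_1G)$ with $j>n$.
Let $A'=A\sqcup_{C(S^j)}\Q$ be the pushout along $\alpha^*|x|$.
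The image of $x$ and the tautological nullhomotopy form a point of $\cS^\alpha_\eps(A')$, which extends to a cylinder $G'$ by Theorem~\ref{thm:excision}(1).
By Proposition~\ref{prop:rigid-cells}, we may take $Y'=(Y\cup_{\rho\alpha}e^{j+1})_\Q$.
The map $X_0\to\N_1G'$ is still $(n+1)$-connected, by Lemma~\ref{lem:cells}(3) and because $j+1\geq n+2$.

\medskip
In both moves the new marked structure extends the old one, and the new equivalence of algebras extends the old one.
So the maps $\rho$ are compatible.

\begin{proof}[Proof of Theorem~\ref{thm:objects}]
We build a sequence of stages, each with $\eps<1/4$ and with a map $g\colon Y\to X_\Q$ under $X$.
We start from the initial stage and the identity.
We use Move II only for classes with $g\rho\alpha=0$, so that $g$ extends to $Y'$.

The space $X$ has countably many cells, and the nerve of a finite graph has countable homotopy groups.
So we can order the moves in such a way that every cell of $X$ is eventually added, and every class of degree $j>n$ in the kernel of $g\rho$ at any stage is eventually killed.
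Let $G_X$ be the union of the graphs $G_i$ so obtained.
Then $\N_1G_X=\bigcup_i\N_1G_i$, and the maps $\sigma$ assemble to $\sigma\colon X\to\N_1G_X\simeq\N G_X$.

This map is an isomorphism on $\pi_j$ for $j\leq n$, since that holds at each stage.
For $j>n$, the maps $g\rho$ give a homomorphism $\pi_j(\N G_X)\to\pi_j(X_\Q)=\pi_j(X)$.
It is left inverse to $\sigma_*$, and it is injective by construction.
\end{proof}

For a connected space $X$ and $n\geq1$, let $X\to X^{(n)}$ be the fibrewise rationalization over the $n$th Postnikov stage.
It is functorial, preserves finite products and countability, and is an equivalence when $\pi_j(X)$ is rational for $j>n$.

\begin{corollary}
Let $X$ be a countable connected space and let $n\geq1$.
\begin{enumerate}
\item There are a graph $G$ and a map $X\to\N G$ inducing isomorphisms $\pi_j(X)\cong A_j(G)$ for $j\leq n$ and $\pi_j(X)\otimes\Q\cong A_j(G)$ for $j>n$.
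\item If $X$ is a finite complex, there are a finite graph $G$ and an $(n+1)$-connected map $X\to\N G$ that is injective on $\pi_j\otimes\Q$ for all $j\geq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thm:objects} to $X^{(n)}$.
For (2), add the finitely many cells of $X$ by Move I, which needs no hypothesis on $X$.
Then $Y=X_\Q$, and $\rho\sigma_*$ is the rationalization.
\end{proof}

\subsection{Realizing maps}

From now on, $G_X$ denotes any graph produced by the proof of Theorem~\ref{thm:objects}, and we identify $\N G_X$ with $X$ by $\sigma$.
We write $G_i$, $A_i$ and $x_i$ for the data of its stages, and $\theta_i\colon A_i\simeq C(Y_i)\to C(X_\Q)$ for the maps induced by $g$.
The maps $\theta_i$ commute with $\Delta$ up to homotopy, and are compatible in $i$ as maps of algebras.
For a second space $X'$ we add primes.

\begin{theorem}\label{thm:maps}
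Let $X$ and $X'$ be countable connected eventually rational spaces.
For every map $f\colon X\to X'$, there are graph maps
\[
G_X\xleftarrow{\;u\;}P\xrightarrow{\;u'\;}G_{X'}
\]
such that $u$ is a weak equivalence and $\N u'\simeq f\circ\N u$.
\end{theorem}

\begin{proof}
We may assume that $f$ is based and cellular.
Take $n$ at least as large as the integers used in constructing $G_X$ and $G_{X'}$.
We regard $A_i'$ as lying under $C(X)$ by means of $f$.
We build a new sequence of stages $(X_0,P,\sigma_P,A,y,Y)$ for $X$, with $1/4\leq\eps<1/3$.
Each of them carries the following data, for some $i$ that we increase whenever needed:
\begin{enumerate}[label=(\alph*)]
\item based graph maps $u\colon P\to G_i$ and $u'\colon P\to G'_i$, with homotopies $u\sigma_P\simeq\sigma$ and $u'\sigma_P\simeq\sigma'f$ on $X_0$;
\item maps $b\colon A\to A_i$ and $b'\colon A\to A_i'$ of homotopy bialgebras under $C(X)$, with paths of marked slow structures $b_*y\simeq u^*x_i$ and $b'_*y\simeq u'^*x'_i$;
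\item a map $q\colon Y\to X_\Q$ such that $\theta_ib\simeq C(q)$ and $\theta_i'b'\simeq C(f_\Q q)$ as maps of algebras.
\end{enumerate}
The initial stage carries such data, with $q=\id$.

Consider Move I, with attaching sphere $\alpha$ in $P$.
The restrictions of $\sigma$ and $\sigma'f$ to the new cell give nullhomotopies of $u\alpha$ and $u'\alpha$.
By Lemma~\ref{lem:cells}(1), these extend $u$ and $u'$ to a cylinder, and the homotopies in (a) extend over the cell.
By \eqref{eq:marked}, the paths in (b) give paths of marked points in $\cS^\alpha_\eps(A_i)$ and $\cS^\alpha_\eps(A'_i)$.
These lift to a refinement by Theorem~\ref{thm:excision}(2).
The data in (c) do not change.

We apply Move II only to classes $\alpha\in\pi_j(\N_1P)$, $j>n$, for which $u\alpha$ is null in $\N G_X$.
By (b), (c) and the injectivity of the Hurewicz map, the classes $u\alpha$ and $u'\alpha$ correspond to $q\rho\alpha\in\pi_j(X)$ and $f_\Q q\rho\alpha\in\pi_j(X')$.
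So $u'\alpha$ is null as well.
Choose nullhomotopies $\nu$ of $u\alpha$ and $\nu'$ of $u'\alpha$.
Together with the paths in (b), they define extensions $b_1$ and $b_1'$ of $b$ and $b'$ to the pushout $A\sqcup_{C(S^j)}\Q\simeq C(Y\cup e^{j+1})$.

By Proposition~\ref{prop:rigid-maps}, $\theta_ib_1\simeq C(q_1)$ and $\theta_i'b_1'\simeq C(q_1')$, for extensions $q_1$ of $q$ and $q_1'$ of $f_\Q q$.
The maps $q_1'$ and $f_\Q q_1$ differ on the cell by an element $\gamma\in\pi_{j+1}(X'_\Q)=\pi_{j+1}(X')$.
Changing $\nu'$ by $\pm\sigma'\gamma$ changes $\theta'_ib_1'$ on the cell by the Hurewicz image of $\pm\gamma$.
So we can choose $\nu'$ such that $\theta_i'b_1'\simeq C(f_\Q q_1)$, which gives (c) for the new stage.

Now use $\nu$ and $\nu'$ to extend $u$ and $u'$ to a cylinder, and extend $y$ as in Move II.
By the definition of $b_1$, the path $b_*y\simeq u^*x_i$ extends to a path in $\cS^\alpha_\eps(A_i)$ between the restrictions of the two slow structures on the cylinder.
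The same holds for $b_1'$.
Theorem~\ref{thm:excision}(2) then gives (b) on a refinement.

Order the moves so that every cell of $X$ is added and every class to which Move II applies is killed, and let $P$ be the union of the graphs.
The maps and homotopies in (a) have been extended cell by cell.
They give $\sigma_P\colon X\to\N P$ with $\N u\circ\sigma_P\simeq\sigma$ and $\N u'\circ\sigma_P\simeq\sigma'f$.
Hence $\N u$ is surjective on all homotopy groups.
It is injective in degrees at most $n$ because $\sigma_P$ is bijective there, and in higher degrees by construction.
Thus $\N u$ and $\sigma_P$ are equivalences, and $\N u'\simeq f\circ\N u$.
\end{proof}

Finally, we pass from single maps to families.

\begin{theorem}\label{thm:families}
Let $X$ and $X'$ be countable connected eventually rational spaces, and let $K$ be any countable space.
Every map $K\to\Map(X,X')$ lifts, up to homotopy, along
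\[
\N\colon\Map_{\Graph_\infty}(G_X,G_{X'})\longrightarrow\Map(X,X').
\]
\end{theorem}

\begin{proof}
We first note that the natural map $\Map_{\Graph_\infty}(I_0,G)\to\N G$ is an equivalence for every graph $G$.
A morphism $I_0\to G$ is represented by a span whose middle term is weakly contractible, and hence by a vertex.
Adjacent vertices give homotopic morphisms, since $I_1\to I_0$ is a weak equivalence.
So the map is bijective on $\pi_0$.
Both sides preserve finite limits, and applying this to iterated loop objects gives the claim.

We may assume that $K$ is connected.
For large $n$, the adjoint map $X\times K\to X'$ factors through $(X\times K)^{(n)}\simeq X\times K^{(n)}$.
So we may also assume that $K$ is eventually rational.
Theorem~\ref{thm:maps}, applied to the two projections of $X\times K$, gives an equivalence $G_{X\times K}\simeq G_X\times G_K$ in $\Graph_\infty$.
Applied to $X\times K\to X'$, it then gives a morphism $G_X\times G_K\to G_{X'}$ inducing that map.
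The required lift is the composite
\[
K\simeq\Map_{\Graph_\infty}(I_0,G_K)\to\Map_{\Graph_\infty}(G_X,G_X\times G_K)\to\Map_{\Graph_\infty}(G_X,G_{X'}).\qedhere
\]
\end{proof}

\begin{thebibliography}{BBLL06}

\bibitem[Ani89]{Ani}
D.~J. Anick, \emph{Hopf algebras up to homotopy}, J. Amer. Math. Soc. \textbf{2} (1989), 417--453.

\bibitem[BBLL06]{BBLL}
E.~Babson, H.~Barcelo, M.~de Longueville, and R.~Laubenbacher, \emph{Homotopy theory of graphs}, J. Algebraic Combin. \textbf{24} (2006), 31--44.

\bibitem[BGJW21]{BGJW}
H.~Barcelo, C.~Greene, A.~S. Jarrah, and V.~Welker, \emph{On the vanishing of discrete singular cubical homology for graphs}, SIAM J. Discrete Math. \textbf{35} (2021).

\bibitem[BKLW01]{BKLW}
H.~Barcelo, X.~Kramer, R.~Laubenbacher, and C.~Weaver, \emph{Foundations of a connectivity theory for simplicial complexes}, Adv. Appl. Math. \textbf{26} (2001), 97--128.

\bibitem[BK72]{BK}
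A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[CK24]{CK24}
D.~Carranza and K.~Kapulkin, \emph{Cubical setting for discrete homotopy theory, revisited}, Compos. Math. \textbf{160} (2024), 2856--2903.

\bibitem[CK26]{CK26}
D.~Carranza and K.~Kapulkin, \emph{Discrete homotopy hypothesis for $n$-types}, 2026, arXiv:2602.19293.

\bibitem[CSGO16]{CSGO}
F.~Chazal, V.~de Silva, M.~Glisse, and S.~Oudot, \emph{The structure and stability of persistence modules}, Springer, 2016.

\bibitem[Cis19]{Cis}
D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[EIX$^+$26]{EIXYZ}
B.~Eldridge, S.~O. Ivanov, X.~Xu, S.-T. Yau, and M.~Zhang, \emph{The discrete homotopy hypothesis for directed graphs}, 2026, arXiv:2605.04959.

\bibitem[Hau17]{Hau}
R.~Haugseng, \emph{The higher Morita category of $\mathbb{E}_n$-algebras}, Geom. Topol. \textbf{21} (2017), 1631--1730.

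\bibitem[KM24]{KM}
K.~Kapulkin and U.~Mavinkurve, \emph{Homotopy $n$-types of cubical sets and graphs}, 2024, arXiv:2408.05289.

\bibitem[Lur17]{Lur}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MM65]{MM}
J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[PW89]{PW}
E.~K. Pedersen and C.~A. Weibel, \emph{$K$-theory homology of spaces}, Algebraic topology (Arcata, 1986), Lecture Notes in Math. 1370, Springer, 1989, 346--361.

\bibitem[Qui69]{Qui}
D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. \textbf{90} (1969), 205--295.

\bibitem[Wil26]{Wil}
G.~Wille, \emph{Eilenberg--MacLane spaces in A-homotopy theory}, 2026, arXiv:2610.03497.

\end{thebibliography}

\end{document}
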